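\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,thm-restate,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UL}{\mathcal{U}_{\mathrm{Lip}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}

\title{Local swap regret minimization and applications to non-concave games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic gradient algorithm whose first-order regret against \emph{all} local deviations vanishes on any sequence of smooth, possibly non-concave utilities, at a rate independent of the dimension. On $\R^d$ the rate is $O(1/\sqrt{\log T})$, and we prove that it is optimal.

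Consequently, in every smooth non-concave game, uncoupled gradient dynamics reach an approximate \emph{local correlated equilibrium} in a number of rounds independent of the dimension. This is the strongest of the local $\Phi$-equilibria proposed by \cite{CDL24}, and our result settles its tractability at constant accuracy in the first-order regime. Earlier efficient algorithms covered only structured families of deviations, and local Nash equilibria require exponentially many queries in the dimension.

The algorithm comes from a general reduction from local external regret to local swap regret, built on the multi-scale averaging of \cite{PR24,DDFG24}. The reduction also gives second-order local equilibria, and equilibria of games whose players use discrete local search.
\end{abstract}

\section{Introduction}

We study learning and equilibrium when utilities are smooth but not concave, as happens when an action is the parameter vector of a neural network. On each day $t\in[T]$, a learner chooses a distribution $p_t$ over a closed convex set $X\subseteq\R^d$, and an adversary chooses a utility $u_t:X\to\R$.

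Competing with the best fixed action is out of reach here. Even when all the $u_t$ are equal, it amounts to global optimization, which takes exponentially many queries in $d$ \cite{NY83}. Non-convex optimization therefore asks only that no \emph{short} move should help. For the online counterpart, let $\Phi_\delta$ be the set of all maps $\phi:X\to X$ with $\|\phi(x)-x\|\le\delta$ for every $x$, and define
\begin{align*}
\texttt{local-swap-regret}&:=\sup_{\phi\in\Phi_\delta}\frac1T\sum_{t\in[T]}\E_{x\sim p_t}\big[u_t(\phi(x))-u_t(x)\big],\\
\texttt{first-order-regret}&:=\sup_{\phi\in\Phi_\delta}\frac1T\sum_{t\in[T]}\E_{x\sim p_t}\big\langle\nabla u_t(x),\phi(x)-x\big\rangle .
\end{align*}
Fix a known point $x_0\in X$. Let $\U$ be the class of utilities with a $1$-Lipschitz gradient and $\sup_X u\le u(x_0)+1$. Let $\UL\subseteq\U$ consist of those that also have $\|\nabla u\|\le1$ on $X$.

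On $\UL$ both regrets are trivially at most $\delta$, and they differ by at most $\delta^2/2$. The goal is to bring the first-order regret down to $\eps\delta$. When $X=\R^d$, this regret equals $\delta\cdot\E\|\E[\nabla u_t(x)\mid x]\|$ for a uniform day $t$ and $x\sim p_t$. So a typical action must be nearly stationary for the days on which it is played.

Daskalakis \cite{Das22} posed the challenge of finding a solution concept for non-concave games that is meaningful, always exists, and is tractable. Cai, Daskalakis, Luo, Wei and Zheng \cite{CDL24} proposed equilibria with respect to local deviations. They showed that errors far below $\delta^2$ are intractable in general, and that error $O(\delta^2)$, the \emph{first-order regime}, is achievable for several structured subfamilies of $\Phi_\delta$. The full family $\Phi_\delta$ remained unresolved. To our knowledge, no algorithm with fewer than exponentially many queries in $d$ was known for it, even for constant $\eps$ and $\delta$, and even for computing an equilibrium offline.

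Our main result handles the full family with no dependence on $d$.

\begin{restatable}[Local swap regret minimization]{theorem}{thmMain}\label{thm:main}
Let $X$ be closed and convex, and let $0<\eps\le\min\{\delta,1/2\}$. There is a deterministic algorithm that, on any utilities from $\UL$, has first-order regret at most $\eps\delta$ after $T=(1/\eps)^{O(1/\eps^2)}$ days. It makes $O(1/\eps^2)$ gradient queries per day.
\end{restatable}

Without constraints, a sharper algorithm removes the logarithmic factor from the exponent.

\begin{restatable}[Unconstrained actions]{theorem}{thmBinary}\label{thm:binary}
Let $X=\R^d$ and $T=2^L$ with $L\ge1$. There is a deterministic algorithm, making $L$ gradient queries per day, whose first-order regret on any utilities from $\U$ is at most $\delta\sqrt{24/L}$ for every $\delta>0$.
\end{restatable}

This rate cannot be improved, even for concave quadratic utilities.

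\begin{restatable}[Lower bound]{theorem}{thmLower}\label{thm:lower}
Let $T\ge2$ and $0<\delta\le1/2$. For some $d=O(T\log^{3/2}T)$ there is an oblivious adversary that forces every algorithm to have expected first-order regret at least
\[
\frac{\delta}{256\sqrt{\lceil\log_2T\rceil}} .
\]
This holds both for $X=\R^d$ with utilities in $\U$, and for the unit ball with utilities in $\UL$. It holds even if the algorithm sees all of $u_t$ after day $t$.
\end{restatable}

Thus the optimal dimension-free number of days is $2^{\Theta(1/\eps^2)}$ on $\R^d$. For general convex sets, a factor $\log(1/\eps)$ remains in the exponent.

The starting point is the multi-scale algorithm of Peng and Rubinstein \cite{PR24}, found independently by Dagan, Daskalakis, Fishelson and Golowich \cite{DDFG24}. It plays uniformly over threads that update at geometrically separated speeds. A faster thread earns what a slower thread could gain by swapping, so the regrets telescope. That argument needs each thread to compete with the \emph{globally} best action, which is too expensive here.

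We instead nest the threads in space as well as in time: each thread searches only near the current action of the next slower one. If a thread has a profitable local deviation, the next thread earns more than it does. Utilities are bounded, so this can happen at only a few levels.

\subsection*{Game Theory}

Consider $m$ players, where player $i$ chooses $x_i\in X_i$ and receives $u_i(x_i,x_{-i})$. Call the game \emph{smooth} if each $X_i$ is closed and convex and $u_i(\cdot,x_{-i})\in\UL$ for every $x_{-i}$. We assume no regularity in the other players' actions.

Smooth games can encode Brouwer's problem. Hence a profile at which every player is nearly stationary, a \emph{local Nash equilibrium}, takes $2^{\Omega(d)}$ queries to find even at constant accuracy \cite{HPV89,Rub16}; see also \cite{DSZ21}. The natural relaxation, following Aumann \cite{Aum74}, lets a mediator recommend the actions. A distribution $\D$ over profiles is an \emph{$(\alpha,\delta)$-local correlated equilibrium} if
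\[
\E_{x\sim\D}\big[u_i(\phi(x_i),x_{-i})-u_i(x)\big]\le\alpha
\qquad\text{for every player $i$ and every $\phi\in\Phi_\delta$ on $X_i$.}
\]

\begin{restatable}[Uncoupled dynamics]{corollary}{corDyn}\label{cor:dyn}
Let $0<\eps\le\min\{\delta,1/2\}$ and $\gamma\in(0,1)$. There are uncoupled dynamics for smooth games such that, after $(1/\eps)^{O(1/\eps^2)}\log(2m/\gamma)$ rounds, the empirical distribution of play is an $(\eps\delta+\delta^2/2,\,\delta)$-local correlated equilibrium with probability at least $1-\gamma$.
\end{restatable}

Simulating the dynamics gives a polynomial-time approximation scheme whenever gradients and projections can be computed efficiently.

\begin{corollary}[Query and computational complexity]\label{cor:query}
The equilibrium in Corollary~\ref{cor:dyn} can be computed with $(1/\eps)^{O(1/\eps^2)}\,m\log(2m/\gamma)$ gradient queries, vector operations, and projections onto the intersection of some $X_i$ with a ball.
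\end{corollary}

A first-order guarantee allows a player to sit at a local \emph{minimum}. Pure profiles cannot always avoid this: if $u_1=-u_2=\frac12\cos(x_1-x_2)$, then at every profile some player gains $\Omega(\delta^2)$ by a move of small length $\delta$. With correlation, the error can be reduced to third order.

\begin{restatable}[Second-order equilibria]{corollary}{corSecond}\label{cor:second}
Consider a smooth game with $X_i=\R^d$ in which every $u_i(\cdot,x_{-i})$ has a Hessian that is $1$-Lipschitz in operator norm. For $\eps,\delta\in(0,1/2]$, an $(\eps+\delta^3,\delta)$-local correlated equilibrium can be found with $(d/\eps)^{O(m/\eps)}$ gradient and Hessian queries.
\end{restatable}

The method also applies to arbitrary action sets with a notion of neighborhood.

\begin{restatable}[Discrete local search]{corollary}{corDiscrete}\label{cor:discrete}
Suppose payoffs lie in $[0,1]$ and each action has a given list of at most $n$ neighbors, including itself, where $n\ge2$. For $\eps\in(0,1/2]$, one can find with $(n/\eps)^{O(m/\eps)}$ payoff queries a distribution under which no player gains more than $\eps$ by mapping each recommendation to one of its neighbors.
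\end{restatable}

\subsection{Related work}

\paragraph{Non-concave games}
$\Phi$-equilibria were introduced in \cite{GJ03}. In non-concave games, efficient algorithms are known for finite families of deviations, for projections and interpolations \cite{CDL24}, for proximal maps \cite{CDL25}, and for suitable gradient fields \cite{Ahu24}. Each of these restricts how a player's move may depend on its action. The local regret of \cite{HSZ17} asks for stationarity with respect to a window of recent days. An equilibrium needs stationarity for the days on which the action is actually played.

\paragraph{Swap regret and calibration}
The reductions of \cite{PR24,DDFG24} cover concave games. In a non-concave game they can be run on a net of $X$, but the net has exponential size. Calibration is the special case $u_t(x)=-\frac12\|x-y_t\|^2$ of first-order regret. Multi-scale forecasters were given in \cite{Pen25,FGMS25} and improved in \cite{FM26}. On the Euclidean ball, the optimal number of days for calibration is exponential in $1/\eps$ \cite{Cal26}. Theorem~\ref{thm:lower} shows that the exponent becomes $1/\eps^2$ once the Hessian may change over time.

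\paragraph{Hardness of correlated equilibria}
Finding a correlated equilibrium with a prescribed polynomial support bound, at inverse-polynomial accuracy, is PPAD-hard already in concave games \cite{ADF26}. Our algorithms address constant accuracy. Our lower bound is for adversarial sequences, and we do not claim that its exponent is optimal for self-play or centralized computation.

\paragraph{Sources of the techniques}
The blocks, the restarts and the uniform mixture over threads are from \cite{PR24,DDFG24}. Telescoping along repeated applications of a deviation appears in \cite{ZAFS24,CDL24}. Using an online learner on a small ball to choose the steps of a non-convex optimizer appears in \cite{CMO23}. The squared-norm term in the potential of Section~\ref{sec:binary} follows the variance argument for selective prediction \cite{Dru13,QV19}. The lower bound uses a tree of time intervals, as in \cite{PR24,DDFG24}, and dates an action by the latest hidden direction it correlates with, as in \cite{DFG24}. The new ingredients are the nesting of the threads, the potential that combines utility with gradient norm, and the cross terms in the hard sequence.

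\section{Preliminary}

\paragraph{Notation}
We write $[T]=\{1,\dots,T\}$. Vector norms are Euclidean, $x(j)$ is the $j$-th coordinate of $x$, and $e_j$ is the $j$-th basis vector. For a set $I$ of days, $u_I:=\frac1{|I|}\sum_{t\in I}u_t$. The classes $\U$ and $\UL$ are closed under such averages.

\subsection{Online learning}

On day $t$ the learner announces a finitely supported distribution $p_t$, the adversary picks $u_t$, and the learner then queries $u_t$. Our online algorithms choose $p_t$ deterministically, and their guarantees hold for every sequence. The adversary may therefore see $p_t$ before choosing $u_t$.

To treat all applications together, let $X$ be any set and give each $x\in X$ a neighborhood $N(x)\subseteq X$ containing $x$. In Euclidean space, $N(x)=\{y\in X:\|y-x\|\le\delta\}$. Let the \emph{gain} $D_u(x,y)$ be either the true gain $u(y)-u(x)$ or the first-order gain $\langle\nabla u(x),y-x\rangle$. Both are linear in $u$. Define
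\[
\gap(u,x):=\sup_{y\in N(x)}D_u(x,y),\qquad
\texttt{regret}:=\sup_{\phi}\frac1T\sum_{t\in[T]}\E_{x\sim p_t}D_{u_t}(x,\phi(x)),
\]
where $\phi$ ranges over all maps with $\phi(x)\in N(x)$.

\subsection{Local correlated equilibria and local swap regret}

\begin{lemma}\label{lem:eq}
Suppose each player $i$ plays $p_{i,t}$ on day $t$, is given the utility $\E_{x_{-i}\sim p_{-i,t}}u_i(\cdot,x_{-i})$, and has true-gain regret at most $\alpha$. Then under $\D=\frac1T\sum_t p_{1,t}\otimes\dots\otimes p_{m,t}$, no player gains more than $\alpha$ from any map with $\phi(x)\in N(x)$.
\end{lemma}
\begin{proof}
By linearity of expectation, the gain of $\phi$ under $\D$ equals the player's regret against $\phi$.
\end{proof}

\subsection{Useful tools}

A function with a $1$-Lipschitz gradient on a convex set satisfies
\begin{equation}\label{eq:smooth}
|u(y)-u(x)-\langle\nabla u(x),y-x\rangle|\le\tfrac12\|y-x\|^2 .
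\end{equation}

\begin{lemma}[Online gradient ascent \cite{Zin03}]\label{lem:oga}
Let $K$ be a closed convex set that contains $0$ and lies in the ball of radius $r$ about $0$. Let $g_1,\dots,g_H$ have norm at most $\Lambda$. Set $s_1=0$, and let $s_{h+1}$ be the projection of $s_h+\frac{r}{\Lambda\sqrt H}g_h$ onto $K$. Then $\frac1H\sum_{h}\langle g_h,s-s_h\rangle\le r\Lambda/\sqrt H$ for every $s\in K$.
\end{lemma}

\begin{lemma}[Multiplicative weights \cite{AHK12}]\label{lem:mwu}
Over $H$ steps with $n$ actions and rewards in $[0,1]$, the distributions chosen by multiplicative weights have average external regret at most $2\sqrt{\ln(n)/H}$ on every sequence.
\end{lemma}

\begin{lemma}[Bounded differences \cite{McD89}]\label{lem:mcd}
Let $Z$ be a function of $R$ independent random variables, each of which can change $Z$ by at most $1/R$. Then $\Pr[Z\ge\E Z+\lambda]\le\exp(-2R\lambda^2)$ for all $\lambda>0$.
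\end{lemma}

\section{Nested multi-scale learning}

We first give the general reduction, and then derive Theorems~\ref{thm:main} and~\ref{thm:binary}.

\subsection{From local external regret to local swap regret}

Fix a class of utilities that is closed under averages and whose members satisfy $\sup_Xu\le u(x_0)+1$. The subroutine we need only has to recover a fraction of the best local improvement at one given point.

\begin{definition}[Local learner]\label{def:local}
A \emph{$(\theta,\zeta)$-local learner} with horizon $H$ and width $k$ receives an \emph{anchor} $x\in X$ and runs for $H$ steps. At step $h$ it outputs a distribution $q_h$ on at most $k$ points of $X$, determined by $x$ and the earlier utilities $f_1,\dots,f_{h-1}$. For all $f_1,\dots,f_H$ in the class, with average $f$, it guarantees
\begin{equation}\label{eq:local}
\frac1H\sum_{h\in[H]}\E_{y\sim q_h}f_h(y)\ \ge\ f(x)+\theta\cdot\gap(f,x)-\zeta .
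\end{equation}
\end{definition}

Let $T=H^L$. For $0\le\ell\le L$, let $\I_\ell$ be the partition of $[T]$ into $H^\ell$ consecutive \emph{blocks} of equal length. For $\ell<L$, a block $I\in\I_\ell$ splits into sub-blocks $I_1,\dots,I_H\in\I_{\ell+1}$. Thread $\ell$ holds a distribution $P_I$ throughout each block $I\in\I_\ell$. Thread $L$ is never played and is needed only for the analysis.

\begin{algorithm}[!htbp]
\caption{Nested multi-scale learning}\label{alg:nested}
\begin{algorithmic}[1]
\State $P_{[T]}\gets$ the point mass at $x_0$ \Comment{Thread $0$}
\For{$t=1,\dots,T$}
\State Play $p_t=\frac1L\sum_{\ell=0}^{L-1}P_{I(\ell,t)}$, where $I(\ell,t)$ is the block of $\I_\ell$ containing $t$
\EndFor
\Procedure{Thread}{$\ell+1$} \Comment{$0\le\ell<L$}
\For{each block $I\in\I_\ell$, in order}
\State For each $x$ in the support of $P_I$, start a new local learner anchored at $x$
\For{$h=1,\dots,H$}
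\State Hold $P_{I_h}=\sum_xP_I(x)\,q_{x,h}$ during $I_h$, where $q_{x,h}$ is the output of the learner at $x$
\State When $I_h$ ends, give every learner the utility $u_{I_h}$
\EndFor
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

By induction on the level, $P_I$ depends only on the days before $I$. So Algorithm~\ref{alg:nested} is a valid online algorithm.

\begin{lemma}[Reduction]\label{lem:reduction}
With a $(\theta,\zeta)$-local learner of width $k$ and $\theta>0$, Algorithm~\ref{alg:nested} plays distributions on at most $Lk^{L-1}$ points and has
\[
\texttt{regret}\le\frac1\theta\Big(\frac1L+\zeta\Big).
\]
\end{lemma}
\begin{proof}
Thread $\ell$ has at most $k^\ell$ support points, which gives the first claim. With $I$ uniform in $\I_\ell$, define the average utility and the average gap of thread $\ell$:
\[
V_\ell:=\E_{I\in\I_\ell}\ \E_{x\sim P_I}u_I(x),\qquad
\Gamma_\ell:=\E_{I\in\I_\ell}\ \E_{x\sim P_I}\gap(u_I,x).
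\]
For every admissible $\phi$,
\begin{equation}\label{eq:split}
\frac1T\sum_{t\in[T]}\E_{x\sim p_t}D_{u_t}(x,\phi(x))
=\frac1L\sum_{\ell=0}^{L-1}\ \E_{I\in\I_\ell}\ \E_{x\sim P_I}D_{u_I}(x,\phi(x))
\le\frac1L\sum_{\ell=0}^{L-1}\Gamma_\ell .
\end{equation}
The first step uses that $P_I$ is fixed during $I$ and that $D_u$ is linear in $u$. The second step uses $\phi(x)\in N(x)$.

Next we compare consecutive threads. For $\ell<L$,
\begin{equation}\label{eq:climb}
V_{\ell+1}=\E_{I\in\I_\ell}\ \E_{x\sim P_I}\ \frac1H\sum_{h\in[H]}\E_{y\sim q_{x,h}}u_{I_h}(y)\ \ge\ V_\ell+\theta\,\Gamma_\ell-\zeta .
\end{equation}
The first step is the definition of $P_{I_h}$. The second applies \eqref{eq:local} at each anchor $x$, since $u_I$ is the average of $u_{I_1},\dots,u_{I_H}$.

Finally, $V_0=\frac1T\sum_tu_t(x_0)$ and $V_L\le\frac1T\sum_t\sup_Xu_t\le V_0+1$. Summing \eqref{eq:climb} over $\ell$ gives $\theta\sum_{\ell<L}\Gamma_\ell\le1+L\zeta$. Substituting this into \eqref{eq:split} proves the lemma.
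\end{proof}

\subsection{Convex action sets}

\thmMain*
\begin{proof}
Set $\theta=2\eps/(3\delta)\le1$, $H=\lceil9/\eps^2\rceil$ and $L=\lceil9/(2\eps^2)\rceil$. We build a local learner of width one for the first-order gain.

Given an anchor $x$, run online gradient ascent on $K=\{s:x+s\in X,\ \|s\|\le\delta\}$ with $g_h=\nabla f_h(x)$. At step $h$, output the point $x+\theta s_h$, which lies in $X$ by convexity. Then
\begin{align*}
\frac1H\sum_{h}f_h(x+\theta s_h)
&\ge f(x)+\frac\theta H\sum_h\langle g_h,s_h\rangle-\frac{\theta^2\delta^2}2\\
&\ge f(x)+\theta\cdot\gap(f,x)-\frac{\theta\delta}{\sqrt H}-\frac{\theta^2\delta^2}{2}.
\end{align*}
The first step is \eqref{eq:smooth}. The second is Lemma~\ref{lem:oga} with $r=\delta$ and $\Lambda=1$. Lemma~\ref{lem:reduction} now gives
\[
\texttt{first-order-regret}\le\frac1{\theta L}+\frac\delta{\sqrt H}+\frac{\theta\delta^2}2\le\frac{\eps\delta}3+\frac{\eps\delta}3+\frac{\eps\delta}3
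\]
after $T=H^L=(1/\eps)^{O(1/\eps^2)}$ days. Each thread holds a single point. The learners need only block averages of the gradients at these points, so $L$ queries per day suffice.
\end{proof}

\subsection{Unconstrained actions}\label{sec:binary}

The algorithm above spends $H\approx1/\eps^2$ sub-blocks learning each step. We now take $H=2$: the second half of a block moves along the average gradient of the first half. This step may lose utility, because the two halves may disagree. But then their gradients are longer, in mean square, than the gradient of the whole block. A potential that counts both effects increases in either case.

\thmBinary*
\begin{proof}
Let $\eta=1/6$. Assign a point $x_I$ to every dyadic block by setting $x_{[T]}=x_0$ and
\[
x_{I_1}=x_I,\qquad x_{I_2}=x_I+\eta\,\nabla u_{I_1}(x_I).
\]
On day $t$, play uniformly over the $L$ points $x_{I(\ell,t)}$ with $0\le\ell<L$, and query the gradient at each. The point $x_I$ is known before $I$ begins. Define
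\[
\Psi(I):=u_I(x_I)+\eta\,\|\nabla u_I(x_I)\|^2 .
\]

Fix a block $I$ of level less than $L$. Write $x=x_I$, $g_h=\nabla u_{I_h}(x)$ and $S=\|g_1\|^2+\|g_2\|^2$. Since $\nabla u_I(x)=(g_1+g_2)/2$,
\begin{equation}\label{eq:parent}
2\Psi(I)=2u_I(x)+\eta\big(S/2+\langle g_1,g_2\rangle\big).
\end{equation}
By \eqref{eq:smooth}, and because $\|\nabla u_{I_2}(x_{I_2})-g_2\|\le\eta\|g_1\|$,
\begin{align*}
u_{I_2}(x_{I_2})&\ge u_{I_2}(x)+\eta\langle g_1,g_2\rangle-\eta^2S/2,\\
\|\nabla u_{I_2}(x_{I_2})\|^2&\ge\|g_2\|^2-2\eta\|g_1\|\|g_2\|\ge\|g_2\|^2-\eta S .
\end{align*}
Together with $\Psi(I_1)=u_{I_1}(x)+\eta\|g_1\|^2$, these give
\begin{equation}\label{eq:children}
\Psi(I_1)+\Psi(I_2)\ge2u_I(x)+\eta\big(S+\langle g_1,g_2\rangle\big)-\tfrac32\eta^2S .
\end{equation}
The inner products cancel when we subtract \eqref{eq:parent} from \eqref{eq:children}. Hence
\begin{equation}\label{eq:step}
\frac{\Psi(I_1)+\Psi(I_2)}2-\Psi(I)\ \ge\ \frac{\eta(1-3\eta)}4\,S=\frac S{48}\ \ge\ \frac{\|\nabla u_I(x_I)\|^2}{24},
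\end{equation}
where the last step uses $\|g_1+g_2\|^2\le2S$.

At the root, $\Psi([T])\ge\frac1T\sum_tu_t(x_0)$. At a leaf $\{t\}$ with point $x$, inequality \eqref{eq:smooth} gives
\[
\Psi(\{t\})\le u_t(x)+\tfrac12\|\nabla u_t(x)\|^2\le u_t\big(x+\nabla u_t(x)\big)\le u_t(x_0)+1 .
\]
Averaging \eqref{eq:step} within each level and summing over levels therefore yields
\[
\sum_{\ell=0}^{L-1}\ \E_{I\in\I_\ell}\|\nabla u_I(x_I)\|^2\le24 .
\]
As in \eqref{eq:split}, the first-order regret is at most $\frac\delta L\sum_{\ell<L}\E_{I\in\I_\ell}\|\nabla u_I(x_I)\|$. By Cauchy--Schwarz this is at most $\delta\sqrt{24/L}$.
\end{proof}

\begin{remark}
For general $T\ge2$, run the algorithm separately on each power of two in the binary expansion of $T$. On a piece of length one play $x_0$, where the gradient has norm at most $\sqrt2$. Pieces shorter than $\sqrt T$ cover at most $2\sqrt T$ days, so the regret is $O(\delta/\sqrt{\log T})$.
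\end{remark}

\section{Applications}

\subsection{Uncoupled dynamics and query complexity}

Lemma~\ref{lem:eq} takes expectations over $L^{m-1}$ profiles of the opponents. The protocol in Figure~\ref{fig:protocol} uses only the actions that are actually played.

\begin{figure}[!htbp]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Protocol}
\begin{itemize}
\item Each player runs the algorithm of Theorem~\ref{thm:main} with accuracy $\eps/2$. Let $L$ and $T$ be its numbers of threads and days. A day consists of $R=\lceil(4L/\eps)^2\ln(3mLT/\gamma)\rceil$ rounds.
\begin{itemize}
\item In round $k$ of a day, each player $i$ independently picks a uniform thread and plays its point, denoted $x_{i,k}$.
\item At the end of the day, player $i$ gives its algorithm the utility $\frac1R\sum_{k\in[R]}u_i(\cdot,x_{-i,k})$.
\end{itemize}
\item Output the uniform distribution over the $RT$ profiles played.
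\end{itemize}
\end{minipage}}
\caption{Protocol}\label{fig:protocol}
\end{figure}

\corDyn*
\begin{proof}
Fix a player $i$ and a day. Let $z_0,\dots,z_{L-1}$ be the points of its threads, let $\ell_k$ be the thread it picks in round $k$, and let $g_{k,\ell}=\nabla_iu_i(z_\ell,x_{-i,k})$. For $\phi\in\Phi_\delta$, the average first-order gain over the profiles played that day is
\begin{equation}\label{eq:sample}
\frac1L\sum_{\ell}\Big\langle\frac1R\sum_kg_{k,\ell},\ \phi(z_\ell)-z_\ell\Big\rangle+\sum_\ell\big\langle\xi_\ell,\ \phi(z_\ell)-z_\ell\big\rangle,
\end{equation}
where $\xi_\ell:=\frac1R\sum_k\big(\mathbf 1\{\ell_k=\ell\}-\frac1L\big)g_{k,\ell}$. By Theorem~\ref{thm:main}, the first term of \eqref{eq:sample} averages to at most $\eps\delta/2$ over the $T$ days.

For the second term, condition on the earlier days and on the opponents' choices during this day. The summands of $\xi_\ell$ are then independent, with mean zero and norm at most $1$. So $\E\|\xi_\ell\|\le1/\sqrt R\le\eps/(4L)$. Changing one $\ell_k$ changes $\|\xi_\ell\|$ by at most $1/R$, and Lemma~\ref{lem:mcd} gives
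\[
\Pr\Big[\|\xi_\ell\|>\frac\eps{2L}\Big]\le\exp\Big(-2R\Big(\frac\eps{4L}\Big)^2\Big)\le\frac\gamma{mLT}.
\]
By a union bound over players, days and threads, with probability at least $1-\gamma$ the second term is always at most $\eps\delta/2$, simultaneously for all $\phi$. On this event every first-order gain is at most $\eps\delta$. By \eqref{eq:smooth}, every true gain is at most $\eps\delta+\delta^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:query}]
Simulate the protocol. Each player uses $O(L)$ gradient queries and vector operations per round, and $O(L)$ projections per day. The total is $O(mLRT)$.
\end{proof}

\subsection{Second-order equilibria}

\corSecond*
\begin{proof}
We build a local learner for the true gain, using the standard semidefinite lifting of a quadratic. The set
\[
K=\{(s,W):\ s\in\R^d,\ W\succeq ss^\top,\ \tr W\le1\}
\]
is closed and convex, and it contains $(z,zz^\top)$ whenever $\|z\|\le1$. With the Frobenius norm on $W$, it lies in the ball of radius $\sqrt2$ about $0$.

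Every $(s,W)\in K$ is the mean and second moment of a distribution with small support. Write $W-ss^\top=\sum_j\lambda_jv_jv_j^\top$ with orthonormal $v_j$, and let $\sigma^2=\sum_j\lambda_j$. If $\sigma=0$, set $y=s$. Otherwise let $y$ take each value $s\pm\sigma v_j$ with probability $\lambda_j/(2\sigma^2)$. Then $\E y=s$ and $\E yy^\top=W$. Moreover $\|y\|\le\|s\|+\sigma\le\sqrt2$, since $\|s\|^2+\sigma^2=\tr W\le1$.

Given an anchor $x$, run online gradient ascent on $K$ with
\[
g_h=\big(\delta\nabla f_h(x),\ \tfrac{\delta^2}2\nabla^2f_h(x)\big),\qquad\|g_h\|\le\sqrt{2d}.
\]
At step $h$, output the law of $x+\delta y_h$, where $y_h$ corresponds to the iterate $(s_h,W_h)$. For every $z$ with $\|z\|\le1$,
\begin{align*}
\frac1H\sum_h\E f_h(x+\delta y_h)
&\ge f(x)+\frac1H\sum_h\big\langle g_h,(s_h,W_h)\big\rangle-\frac{2\sqrt2}6\delta^3\\
&\ge f(x)+\frac1H\sum_h\big\langle g_h,(z,zz^\top)\big\rangle-2\sqrt{d/H}-\frac{2\sqrt2}6\delta^3\\
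&\ge f(x+\delta z)-2\sqrt{d/H}-\delta^3 .
\end{align*}
The first and third steps use Taylor's theorem, whose remainder is at most $r^3/6$ at distance $r$. The second step is Lemma~\ref{lem:oga}.

This is a $(1,\,2\sqrt{d/H}+\delta^3)$-local learner of width $2d$. Take $H=\lceil16d/\eps^2\rceil$ and $L=\lceil2/\eps\rceil$. Lemma~\ref{lem:reduction} bounds the regret by $\eps+\delta^3$, and Lemma~\ref{lem:eq} gives the equilibrium. Computing all expectations exactly takes $O\big(mH^L(L(2d)^L)^m\big)=(d/\eps)^{O(m/\eps)}$ queries.
\end{proof}

\subsection{Discrete local search}

\corDiscrete*
\begin{proof}
By Lemma~\ref{lem:mwu}, multiplicative weights on $N(x)$ is a $(1,\,2\sqrt{\ln(n)/H})$-local learner of width $n$ for the true gain. Take $H=\lceil16\ln(n)/\eps^2\rceil$ and $L=\lceil2/\eps\rceil$, and apply Lemmas~\ref{lem:reduction} and~\ref{lem:eq}. The number of queries is at most $mH^L(Ln^L)^m=(n/\eps)^{O(m/\eps)}$.
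\end{proof}

\section{Lower bound}

\thmLower*

Section~\ref{sec:hard} describes the adversary, and Section~\ref{sec:analysis} exhibits a profitable deviation.

\subsection{Hard sequence}\label{sec:hard}

Set $L=\lceil\log_2T\rceil$, $\Delta=1/(16\sqrt L)$, $M=\lceil10^4/\Delta^3\rceil$ and $x_0=0$.

\paragraph{Binary tree}
Identify the nodes of a complete binary tree of depth $L$ with the dyadic blocks of $[2^L]$. On day $t$, a node $v$ is \emph{live} if $t\in v$, \emph{expired} if $t>\max v$, and \emph{unborn} otherwise.

Each non-root node $v$ owns two groups of $M$ coordinates. All groups are disjoint, so $d=O(2^LM)=O(T\log^{3/2}T)$. The adversary draws a \emph{special} coordinate $a_v$ from the first group and a special coordinate $b_v$ from the second, all uniformly and independently. The \emph{release day} of $a_v$ is $\min v$, and that of $b_v$ is $\max v+1$.

\paragraph{Utility sequence}
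On day $t\le T$ the adversary plays $u_t=f_t/2$, where
\[
f_t(x)=2\Delta\sum_{v\text{ live}}x(a_v)+\frac12\sum_{v\text{ expired}}x(a_v)\,x(b_v)-\frac12\|x\|^2
\]
and both sums omit the root. The first sum rewards following the live path. The second ensures that an action that follows $v$ acquires a permanent slope in the new direction $b_v$ once $v$ expires. Note that $f_t$ depends only on special coordinates released by day $t$.

We can write $f_t(x)=\langle y_t,x\rangle-\frac12x^\top A_tx$, where $\|y_t\|=2\Delta\sqrt L=1/8$ and the eigenvalues of $A_t$ lie in $[1/2,3/2]$. Hence $\sup f_t\le1/64$, $f_t(0)=0$, and
\begin{equation}\label{eq:gradbound}
\|\nabla f_t(x)\|\le\tfrac18+\tfrac32\|x\| .
\end{equation}
So $u_t\in\U$ on $\R^d$, and $u_t\in\UL$ on the unit ball. The partial derivatives along the special coordinates are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&v\text{ unborn}&v\text{ live}&v\text{ expired}\\\hline
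\partial_{a_v}f_t(x)&-x(a_v)&2\Delta-x(a_v)&x(b_v)/2-x(a_v)\\
\partial_{b_v}f_t(x)&-x(b_v)&-x(b_v)&x(a_v)/2-x(b_v)
\end{array}
\end{equation}

\subsection{Analysis}\label{sec:analysis}

Let $\tau=1/20$. Say that $x$ \emph{touches} coordinate $j$ if $|x(j)|\ge\tau\Delta$. Let $s(x)$ be the latest release day of a special coordinate that $x$ touches, with $s(x)=0$ if there is none. We show that each action has a single direction that is uphill on every later day.

\begin{lemma}\label{lem:direction}
Fix the special coordinates. For every $x$ there is a unit vector $w(x)$ such that
\[
\langle\nabla f_t(x),w(x)\rangle\ge\Delta/7\qquad\text{for all $t$ with } s(x)<t\le T .
\]
If $\|x\|>1/2$, then $w(x)=-x/\|x\|$ satisfies this inequality for all $t\in[T]$.
\end{lemma}
\begin{proof}
If $\|x\|>1/2$, then $\langle\nabla f_t(x),-x/\|x\|\rangle\ge\|x\|/2-1/8\ge1/8\ge\Delta/7$.

Now let $\|x\|\le1/2$. We may assume $s(x)<T$, since otherwise any unit vector will do. Put $s=\max\{s(x),1\}$. Let $v$ be the deepest non-root node that is live on day $s$ and has $x(a_v)\ge\Delta$. If there is none, let $v$ be the root. If $v$ is not a leaf, let $c$ be its child that is live on day $s$. If $c$ is the left child, let $c'$ be the right child. Define
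\[
\widetilde w=e_{a_c}+e_{a_{c'}}+4e_{b_v},
\]
omitting any term that is undefined. At least one term is present.

By the choice of $v$, we have $x(a_c)<\Delta$. The coordinates $b_c$, $a_{c'}$, $b_{c'}$ and $b_v$ are released after day $s$, so $x$ touches none of them.

Fix $t>s(x)$. Then $t\ge s$, so neither $v$ nor $c$ is unborn on day $t$. If $v$ is a leaf, then $x$ touches $a_v$, so $s=s(x)<t$ and $v$ has expired. The following three cases are therefore exhaustive. In each we use \eqref{eq:table} to bound the three terms of $\langle\nabla f_t(x),\widetilde w\rangle/\Delta$ in order.

\medskip
\noindent\textbf{Case 1.} The node $c$ is live. Then $c'$ is unborn and $v$ is live, so the sum is at least
\[
1-\tau-4\tau=1-5\tau .
\]

\noindent\textbf{Case 2.} The node $c$ has expired and $v$ is live. Then $c'$ exists and is live, so the sum is at least
\[
-(1+\tau/2)+(2-\tau)-4\tau=1-11\tau/2 .
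\]

\noindent\textbf{Case 3.} The node $v$ has expired. Then $v$ is not the root, so $x(a_v)\ge\Delta$. Its children have also expired, and the sum is at least
\[
-(1+\tau/2)-3\tau/2+4(1/2-\tau)=1-6\tau .
\]

In each case the term with a positive lower bound is present in $\widetilde w$, so the estimates remain valid when other terms are omitted. Thus $\langle\nabla f_t(x),\widetilde w\rangle\ge0.7\Delta$. Since $\|\widetilde w\|\le\sqrt{18}<4.9$, the vector $w(x)=\widetilde w/\|\widetilde w\|$ has the required property.
\end{proof}

It remains to check that the learner can rarely touch a special coordinate before seeing it.

\begin{lemma}\label{lem:guess}
For each $t\in[T]$ and $x\sim p_t$, we have $\Pr[\|x\|\le1/2\text{ and }s(x)\ge t]\le\Delta/100$.
\end{lemma}
\begin{proof}
The action $x$ depends only on $u_1,\dots,u_{t-1}$ and the learner's randomness. It is therefore independent of the special coordinates released on day $t$ or later. If $\|x\|\le1/2$, then $x$ touches at most $1/(4\tau^2\Delta^2)=100/\Delta^2$ coordinates. Given $x$, each of them is a special coordinate with release day at least $t$ with probability at most $1/M$. The union bound gives $100/(\Delta^2M)\le\Delta/100$.
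\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\phi(x)=x+\delta w(x)$, taking $w(x)=-x/\|x\|$ whenever $\|x\|>1/2$. Since $\delta\le1/2$, this map sends the unit ball into itself. So $\phi\in\Phi_\delta$ for both choices of $X$.

Fix a day $t$ and draw $x\sim p_t$. Outside the event of Lemma~\ref{lem:guess}, Lemma~\ref{lem:direction} gives $\langle\nabla f_t(x),w(x)\rangle\ge\Delta/7$. On that event, the inner product is at least $-1$ by \eqref{eq:gradbound}. Therefore
\[
\E\langle\nabla f_t(x),w(x)\rangle\ge\frac\Delta7-\Big(1+\frac\Delta7\Big)\frac\Delta{100}\ge\frac\Delta8 .
\]
Averaging over $t$ and recalling that $u_t=f_t/2$, the expected first-order regret is at least $\delta\Delta/16=\delta/(256\sqrt L)$.
\end{proof}

\end{document}
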